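\documentclass{amsart}
\usepackage{amssymb}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cF}{\mathcal F}
\newcommand{\cL}{\mathcal L}
\newcommand{\cN}{\mathcal N}
\newcommand{\cO}{\mathcal O}
\newcommand{\cW}{\mathcal W}

\begin{document}
\title{Global stability of nondecaying plane waves for the minimal surface equation in Minkowski space time}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

We prove that the plane wave solutions $\phi=F(t-x_1)$ of the equation for timelike minimal graphs
\[
\partial_\mu\big(\sqrt{|\det g|}\,g^{\mu\nu}\partial_\nu\phi\big)=0,\qquad
g_{\mu\nu}=\eta_{\mu\nu}+\partial_\mu\phi\cdot\partial_\nu\phi, \tag{1.1}
\]
are asymptotically stable, even if $F$ is large and does not decay. Here $\phi:\mathbf R^{1+n}\to\mathbf R^d$, $n\ge2$, $d\ge1$ and $\eta=\operatorname{diag}(-1,1,\dots,1)$. All we assume is that $F\in C^\infty(\mathbf R,\mathbf R^d)$ and
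\[
\sup|F^{(j)}|<\infty\quad\text{for every } j\ge1, \tag{1.2}
\]
so $F$ can for example be periodic, of any amplitude. We take initial data
\[
\phi\big|_{t=0}=F(-x_1)+\eps\phi_0,\qquad \phi_t\big|_{t=0}=F'(-x_1)+\eps\phi_1, \tag{1.3}
\]
with $\phi_0,\phi_1\in C_0^\infty$. The precise statement is the following. \emph{Given $F,\phi_0,\phi_1$, an integer $k_0\ge2$ and $\kappa>0$, there are $\eps_0>0$ and $C$ such that for $0<\eps\le\eps_0$ the problem (1.1), (1.3) has a smooth timelike solution on all of $\mathbf R^{1+n}$, and $\psi=\phi-F(t-x_1)$ satisfies}
\begin{gather*}
|\partial^I\psi|\le C\eps(1+|t|)^{\kappa}\min\big\{(1+|t-x_1|)^{-(n-1)/2},\,(1+|t|)^{-1/8}\big\},\quad 1\le|I|\le k_0, \tag{1.4}\\
|\psi|\le C\eps(1+|t|)^{-1/20}. \tag{1.5}
\end{gather*}
We do not claim that the exponents $1/8$ and $1/20$ are the best possible.

For $F=0$ global existence is due to Brendle \cite{Br} and Lindblad \cite{L2}, and in higher codimension to Allen, Andersson and Isenberg \cite{AAI}. Abbrescia and Wong \cite{AW} proved stability, with convergence in $C^2$, when $n\ge3$, $d=1$ and $F$ has compact support. They remark that sufficient decay of $F$ would also do. For $n=2$, $d=1$, Liu and Zhou \cite{LZ} proved global existence when $F'(u)$ decays like $1/u$, but without convergence of the gradient. Convergence in $C^2$ in two space dimensions was left open in \cite{AW}, even for a pulse. The estimates (1.4)--(1.5) settle that question, and they remove the decay of $F$ in every dimension $n\geq 2$. For semilinear systems, plane waves were studied by Anderson and Zbarsky \cite{AZ1}, who in \cite{AZ2} also treat null forms with merely bounded coefficients when $n=3$. Little is known about localized perturbations of periodic waves in Hamiltonian equations; see Bukieda and de Rijk \cite{BR} for a discussion and a recent result for the KdV equation.

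Our proof is built on three observations in \cite{L2}: the equation has divergence form, it satisfies a double null condition, and it transforms well under a conformal inversion. To see what is left of the first two in the presence of the wave, put
\[
u=t-x_1,\qquad a=F'(u),\qquad v=t+x_1-\int_0^u|F'|^2,\qquad y=(x_2,\dots,x_n).
\]
As in \cite{AW}, the metric on the graph of $F$ is then $m=-du\,dv+dy^2$. Its wave operator and null form are
\[
\square=-4\partial_u\partial_v+\Delta_y,\qquad
Q(\chi,\chi')=-2(\chi_u\chi'_v+\chi_v\chi'_u)+\partial_y\chi\cdot\partial_y\chi'. \tag{1.6}
\]
Let $\ell=\partial_v\psi$, let $Q$ also stand for the $d\times d$ matrix $Q(\psi,\psi)$, and let $M=I-2\ell a^T$ and $b=\det M=1-2a\cdot\ell$. We have $\eta^{-1}(d\chi,d\chi')=Q(\chi,\chi')+4|a|^2\chi_v\chi'_v$ and $\eta^{-1}(du,d\chi)=-2\chi_v$, so $|\det g|=\det(MM^T+Q)$. Since $b$ is a divergence, (1.1) is the Euler--Lagrange equation of
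\[
\cL=\det(MM^T+Q)^{1/2}-b=\tfrac b2\tr\big(M^{-1}QM^{-T}\big)+O(|Q|^2). \tag{1.7}
\]
Thus, for small $\ell$ and $Q$,
\[
\cL=\tfrac12\tr Q+\cN,\qquad \cN=\sum c\,Q\,\ell+\sum c\,Q\,Q, \tag{1.8}
\]
where the sums are over components and the coefficients $c$ are smooth functions of $(a,\ell,Q)$. The equation becomes
\[
\square\psi+\dv\cF=0,\qquad \cF^\mu=\partial\cN/\partial(\partial_\mu\psi). \tag{1.9}
\]
The form (1.8) is the double null condition, with $\ell$ playing the role of $Q(F,\psi)$.

Equation (1.9) has quadratic terms whose coefficients do not decay. One of them, $a'(u)|\ell|^2$, is not a null form. Moreover, Lorentz fields that move the planes $u=\text{const}$ produce growing factors when they fall on $a$. We therefore use an inversion that preserves these planes, and vector fields that are compatible with it. The case $n=2$ is critical. There the outgoing perturbation shifts the phase of the wave and leaves behind a wake of size $\eps^2a'(u)/u$, which is not integrable. The argument closes because the wake acts back on the perturbation only through $a\cdot a'$, the derivative of a bounded function.

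\section{The reduction using conformal inversion}

In place of the Kelvin transform of \cite{C,L2} we use an inversion with center at infinity, which goes back to Bateman \cite{Ba}:
\[
U=-1/u,\quad V=v-|y|^2/u,\quad Y=y/u,\qquad
m=-du\,dV+u^2dY^2=u^2(-dU\,dV+dY^2). \tag{2.1}
\]
We work in the coordinates $(u,V,Y)$ and denote the coordinate derivatives by $D$, $L$ and $\nabla$, in this order. The symbol $\partial_u$ keeps its meaning from (1.6). Let $E=u^{-1}\nabla$, $\alpha=(n-1)/2$ and $\sigma=u^{-\alpha}$. The volume form is a constant times $\sigma^{-2}du\,dV\,dY$, and
\begin{gather*}
Q(\chi,\chi')=-2(L\chi\,D\chi'+D\chi\,L\chi')+E\chi\cdot E\chi',\qquad
\square(\sigma\chi)=\sigma(-4DL+E\cdot E)\chi, \tag{2.2}\\
\partial_v=L,\qquad\partial_y=E-2YL,\qquad \partial_u=D-Y\cdot E+|Y|^2L. \tag{2.3}
\end{gather*}

Let us first move the initial data. After reversing $t$ and $x_1$ if necessary, it suffices to consider $t\ge0$. The plane $t=0$ is spacelike for $m$. By finite speed of propagation, $\psi$ vanishes for $t\ge0$ outside the $m$-future $\Lambda$ of the support of $(\phi_0,\phi_1)$. After translating $u$ and $v$ we may assume that $\Lambda$ lies in the cone $(u-1)(v-1)\ge|y|^2$, $u,v\ge1$. There
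\[
u\ge1,\qquad V\ge1+|Y|^2. \tag{2.4}
\]
The level sets of $s=u+V$ are spacelike, and the sets $\Lambda\cap\{s\le T\}$ are compact. Choose $s_0$ so that $s<s_0-1$ on the support of the data. By local existence and continuous dependence, see \cite[Ch.~VI]{Ho}, for small $\eps$ the solution exists in $\Lambda\cap\{s\le s_0+1\}$, and it is $O(\eps)$ there with any given number of derivatives. We extend $\psi$ by zero outside $\Lambda$ and multiply it by a smooth function of $s$ that is $0$ for $s\le s_0-1$ and $1$ for $s\ge s_0$. Then $\psi$ is smooth, and (1.9) is changed only by an $O(\eps)$ term supported in a fixed compact subset of $\{s\le s_0\}$.

It remains to solve (1.9) for $s\ge s_0$. The system (1.1) is equivalent to $g^{\mu\nu}\partial_\mu\partial_\nu\phi=0$, and $g=m+2\,du\,(a\cdot d\psi)+d\psi\cdot d\psi$. Hence it is hyperbolic with time $s$ while $L\psi$, $D\psi$ and $E\psi$ are small. By the local theory, a smooth solution can be continued as long as these stay small and its derivatives of order at most two stay bounded.

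We will commute with vector fields, following Klainerman \cite{K}. As in \cite{LZ} we keep only fields that are compatible with the wave. Let $\Gamma$ denote any of
\[
\partial_u,\quad\partial_v,\quad\partial_{y_i},\quad \nabla_i=u\partial_{y_i}+2y_i\partial_v,\quad
S=2v\partial_v+y\cdot\partial_y=2VL+Y\cdot\nabla, \tag{2.5}
\]
and let $\Gamma^I$ be a product of $|I|$ of them. Then $\Gamma u$ and $\dv\Gamma$ are constant. With $c=2$ for $S$ and $c=0$ for the others, we have
\[
[\Gamma,\square]=-c\square,\quad[\Gamma,L]=-cL,\quad
\Gamma Q(\chi,\chi')=Q(\Gamma\chi,\chi')+Q(\chi,\Gamma\chi')-cQ(\chi,\chi').
\]
Call an expression $L\chi$ or $Q(\chi,\chi')$ a block. By (1.8), $\cF\cdot dh$ is a sum of smooth coefficients times products of at least two blocks, at least one of which is a null form. One argument in each product is a component of the test function $h$, and the others are components of $\psi$. Now $\square\Gamma\psi=-\dv([\Gamma,\cF]+c\cF)$ and $[\Gamma,\cF]\cdot dh=\Gamma(\cF\cdot dh)-\cF\cdot d\Gamma h$. Therefore
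\[
\square\Gamma^I\psi+\dv\cF_I=0, \tag{2.6}
\]
where $\cF_I\cdot dh$ is a sum of products of the same kind. The arguments other than $h$ are now components of $\Gamma^{I_1}\psi,\Gamma^{I_2}\psi,\dots$, with $\sum|I_j|\le|I|$, and the coefficients may also depend on derivatives of $a$.

We also have to differentiate with $D$, and this is where the inversion is needed: $\partial_U=u^2D$ is a translation in the new coordinates. Write $\cF_I=\sigma(f^LL+f^DD+f^E\cdot E)$ and $\chi=\Gamma^I\psi/\sigma$. Multiplying (2.6) by $u^2/\sigma$ gives
\[
(-4\partial_UL+\Delta_Y)\chi+L(u^2f^L)+\partial_Uf^D+\nabla\cdot(uf^E)+\alpha uf^D=0.
\]
Hence $w=\partial_U^k(\Gamma^I\psi/\sigma)$ satisfies
\[
L\Pi^L+D\Pi^D+E\cdot\Pi^E=-G^0/u,\qquad
(\Pi^L,\Pi^D,\Pi^E)=(-2Dw+G^L,\,-2Lw+G^D,\,Ew+G^E), \tag{2.7}
\]
where
\[
G^L=u^{-2}\partial_U^k(u^2f^L),\quad G^D=\partial_U^kf^D,\quad G^E=u^{-1}\partial_U^k(uf^E),\quad G^0=\alpha u^{-1}\partial_U^k(uf^D).
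\]

We now estimate these terms. Fix $N=2k_0+4n+20$ and $N_0=N/2$. Let $\cW_j$ be the set of functions $D^k(\Gamma^I\psi/\sigma)$ of order $k+|I|\le j$. Each of $D,L,\nabla,S$ maps $\cW_j$ into $\cW_{j+1}$. Put
\[
z_L^{(j)}=\sum_{\chi\in\cW_j}|L\chi|,\qquad
z_D^{(j)}=\sum_{\chi\in\cW_j}\Big(|D\chi|+\frac{|\chi|}u\Big),\qquad
z_E^{(j)}=\sum_{\chi\in\cW_j}|E\chi|, \tag{2.8}
\]
and let $z=(z_L,z_D,z_E)=z^{(N)}$ and $(p,q,r)=\sigma z^{(N_0)}$. We say that $L\chi$ has type $L$, that $D\chi$ and $\chi/u$ have type $D$, and that $E\chi$ has type $E$. Below, the indices $i,j$ run over these types, and $(\partial_L,\partial_D,\partial_E)=(L,D,E)$.

When the null forms are expanded by (2.2), each product of blocks consists of at least two groups of factors. The groups have types $L$, $LD$ or $EE$, and not all have type $L$. Single out two factors, of types $i$ and $j$, and suppose that the others are bounded by $p,q,r\le1$ according to their type. Then the product of the others is $\lesssim B_{ij}$, where, in the order $L,D,E$,
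\[
B=\begin{pmatrix} q+r^2&\rho&r\\ \rho&p^2&pr\\ r&pr&\rho\end{pmatrix},\qquad\rho=p+r^2. \tag{2.9}
\]
Indeed, if both factors have type $L$, there is a group $LD$ or $EE$, which contributes $q$ or $r^2$. If the two factors form a group, another whole group remains, and it is $\lesssim\rho$. In all other cases each singled out factor of type $D$ or $E$ has a partner among the others, which contributes $p$ or $r$, respectively.

Differentiation by $D$, $S$ or $\nabla$ preserves the types. Also $u^{-2k}\partial_U^k=D^k+\sum_{l<k}c_lu^{l-k}D^l$. So if $k+|I|\le N$, then $u^{-2k}G^j$ is a sum of such products, with bounded coefficients, from which one factor of type $j$ has been removed. All remaining factors but one are multiplied by $\sigma$, and their orders add up to at most $N$. Even after one more differentiation, all of them except the highest have order at most $N_0$. The term $G^0$ has the same form as $G^D$. Write
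\[
G^j=\sum_iA^{ji}\partial_iw+H^j, \tag{2.10}
\]
where $A$ is the Hessian of $\cN$ with respect to $(L\psi,D\psi,E\psi)$, which is symmetric. By the chain rule, the first term accounts for all products containing a derivative of a function of order $N$. In $H^j$ a function $\chi$ of order $N$ can therefore occur only as $\chi/u$. Finally, by (2.4) and (2.5),
\[
|L\zeta|=(2V)^{-1}|S\zeta-Y\cdot\nabla\zeta|\le V^{-1/2}(|S\zeta|+|\nabla\zeta|) \tag{2.11}
\]
for $\zeta$ supported in $\Lambda$. Thus $L$ preserves the types and gains a factor $V^{-1/2}$. For $\chi$ of order $N$ we use instead that $|L(\chi/u)|\le z_L/u$. We conclude that, as long as $p,q,r$ are small,
\[
\begin{gathered}
|A^{ij}|+|DA^{ij}|+V^{1/2}|LA^{ij}|\lesssim B_{ij},\qquad u^{-2k}|G^0|\lesssim(Bz)_D,\\
u^{-2k}\big(|G^j|+|H^j|+|DH^j|\big)\lesssim(Bz)_j,\qquad
u^{-2k}|LH^j|\lesssim V^{-1/2}(Bz)_j+u^{-1}B_{jD}z_L.
\end{gathered} \tag{2.12}
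\]

\section{The proof of global existence using vector fields}

The plan is to let the energy grow slowly with $u$, and to recover sharp bounds for low derivatives by integrating along outgoing light rays, in the spirit of \cite{LR}. The weights in the energy are modeled on those of Alinhac \cite{A}, Dafermos and Rodnianski \cite{DR}, and Liu and Zhou \cite{LZ}. We fix $0<\gamma\le1/100$, small depending on $\kappa$. We also fix $\theta>0$, small depending only on $N$, and put $\delta=\gamma\theta/4$. Unless otherwise stated, integrals are with respect to $du\,dV\,dY$, and $\|\cdot\|$ is the $L^2$ norm in $Y$ at fixed $(u,V)$.

The proof uses Sobolev and Hardy inequalities and an energy identity. The one dimensional Sobolev inequality, applied to $c\mapsto\zeta(u,c^2V,cY)$ on $[2^{-1/2},1]$, gives
\[
\|\zeta(u,V,\cdot)\|^2\lesssim V^{-1}\int_{V/2}^V\big(\|\zeta\|^2+\|S\zeta\|^2\big)(u,V')\,dV'. \tag{3.1}
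\]
We combine it with the Sobolev inequality on $[u-1,u]$, and with
\[
\sup_Y|\zeta|^2\lesssim\sum_{|I|\le n-2}\|\nabla^I\zeta\|\,\|\nabla_1\nabla^I\zeta\|. \tag{3.2}
\]
These inequalities only involve points where $s$ is no larger than at the given point.

If $\omega(u)>0$ is nonincreasing and $\chi$ is supported in $\Lambda$, then Hardy's inequality gives the first of the estimates
\[
\int_1^{u_1}\omega\frac{|\chi|^2}{u^2}\,du\le4\int_1^{u_1}\omega|D\chi|^2du,\qquad
\int_{s=T}\omega V^{-\gamma}\frac{|\chi|^2}{u^2}\,du\lesssim\int_{s=T}\omega V^{-\gamma}|(D-L)\chi|^2du. \tag{3.3}
\]
The part of the second estimate where $u\le T/2$ is again Hardy's inequality, since $V\sim T$ there. For $u\ge T/2$, the Cauchy--Schwarz inequality bounds $\omega|\chi|^2$ by $T^{1+\gamma}$ times the right hand side, and $\int_{T/2}^{T}(T-u)^{-\gamma}u^{-2}du\lesssim T^{-1-\gamma}$.

For the energy identity, let $X=X^LL+X^DD$ have coefficients depending on $(u,V)$, and put $X^E=0$. For a solution of (2.7), (2.10) set
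\[
W=-2Lw\cdot Dw+\tfrac12|Ew|^2+\tfrac12\sum A^{ij}\partial_iw\cdot\partial_jw+\sum H^j\cdot\partial_jw,\qquad J^j=\Pi^j\cdot Xw-X^jW.
\]
Since $A$ is symmetric and $[E,D]=E/u$, we have
\[
\begin{aligned}
\sum_j\partial_jJ^j={}&(DX^D)(\Pi^D\cdot Dw-W)+(DX^L)\,\Pi^D\cdot Lw+(LX^D)\,\Pi^L\cdot Dw\\
&+(LX^L)(\Pi^L\cdot Lw-W)+u^{-1}X^D\,\Pi^E\cdot Ew\\
&-u^{-1}G^0\cdot Xw-\tfrac12\sum(XA^{ij})\partial_iw\cdot\partial_jw-\sum(XH^j)\cdot\partial_jw.
\end{aligned} \tag{3.4}
\]
The terms not involving $A$, $H$ or $G^0$ will be called linear. In (3.4) they add up to
\[
-2(DX^L)|Lw|^2-2(LX^D)|Dw|^2+\big(u^{-1}X^D-\tfrac12DX^D-\tfrac12LX^L\big)|Ew|^2. \tag{3.5}
\]
In the flux $-J^L-J^D$ through a level set of $s$ they add up to
\[
2X^L|Lw|^2+2X^D|Dw|^2+\tfrac12(X^L+X^D)|Ew|^2. \tag{3.6}
\]

Let $\Omega_T=\{s\le T\}$. Our claim is that
\[
\sup_{u_0\ge1}\int_{\Omega_T\cap\{u_0\le u\le u_0+1\}}u^{-2\delta}\big(z_L^2+V^{-\gamma}z_E^2\big)
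+\int_{\Omega_T}u^{-2\delta}V^{-1-\gamma}z_D^2\le K^2\eps^2 \tag{3.7}
\]
for all $T$, provided $K$ is large and then $\eps$ is small. The left hand side is continuous in $T$ while the solution exists, and (3.7) holds for $T=s_0$ if $K$ is large. It is therefore enough to assume (3.7) and deduce the same bound with $K/2$ in place of $K$. All estimates below are in $\Omega_T$, and the implicit constants may depend on $K$.

We begin with what follows from (3.7) without using the equation. By (3.1) and the Sobolev inequality in $u$, for $j\le N-2$,
\[
\|z_L^{(j)}\|\lesssim\eps u^\delta V^{-1/2},\qquad
\|z_D^{(j)}\|\lesssim\eps u^\delta V^{\gamma/2},\qquad
\|z_E^{(j)}\|\lesssim\eps u^\delta V^{(\gamma-1)/2}. \tag{3.8}
\]
By (3.2) the same bounds hold pointwise for $j\le N_1=N-n-1$. Since $\nabla D\chi=uE(D\chi)$ and $\nabla(\chi/u)=E\chi$, (3.2) also gives $z_D^{(N_1)}\lesssim\eps u^{1/2+\delta}V^{\gamma/2-1/4}$. We take the geometric mean of the two bounds for $z_D$ and use $\sigma\le u^{-1/2}$. This shows that
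\[
p\lesssim\eps V^{-1/2},\qquad q+r\lesssim\eps. \tag{3.9}
\]
In particular (2.12) applies.

Next let $Z_l(u)$ be the supremum of $\|z_D^{(N-2)}\|$ over $2^l\le V\le2^{l+1}$. By (3.1) and (3.7),
\[
\int u^{-2\delta}Z_l(u)^2\,du\lesssim\eps^22^{l\gamma}. \tag{3.10}
\]
Let $\beta(u)$ be the supremum of $V^{-\gamma}q$ over $V\ge u^\theta$ and all $Y$. Then $\beta\lesssim\eps$, and
\[
\int\beta\,du\lesssim\sum_{l\ge0}2^{-l\gamma}\int_1^{2^{(l+1)/\theta}}u^{-1/2}Z_l\,du
\lesssim\eps\sum_{l\ge0}2^{-l\gamma/2+l\delta/\theta}\lesssim\eps. \tag{3.11}
\]

We next remove the loss $u^\delta$ for low derivatives, by showing that
\[
p\lesssim\eps u^{-1/2}V^{-1/2+\gamma/4},\qquad
r\lesssim\eps u^{-1/2}V^{-1/2+3\gamma/4},\qquad
V^{-\gamma}q\lesssim\eps/u+\beta(u). \tag{3.12}
\]
Where $V\ge u^\theta$ we have $u^\delta\le V^{\gamma/4}$, so this follows from the pointwise form of (3.8). The same estimates suffice where $u\le s_0$ and $V\le u^\theta$.

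Consider then the region $V\le u^\theta$, $u\ge s_0$. We write $\cO(u^{-c})$ for a function which, together with its derivatives in $(u,V,Y)$, is bounded there by $C\eps u^{-c}(Vu^\delta)^{C_1}$. Here $C_1$ depends only on $N$. The number of derivatives is $N_1$ at first, and it drops by at most four in the computation that follows, which leaves more than $N_0+1$. We choose $\theta$ so small that $(C_1+1)(\theta+\delta)\le1/8$ for all the finitely many $C_1$ that occur. Let
\[
\Psi=\psi/\sigma,\qquad P=L\Psi,\qquad\Theta=\int_0^V|P|^2\,dV'.
\]
By (3.8), $P=\cO(1)$. Integrating in $V$ gives $\Psi=\cO(1)$. Hence $\ell=\cO(\sigma)$, $D\psi=\cO(\sigma)$ and $E\psi=\cO(\sigma/u)$.

Since $M^{-1}=I+2\ell a^T/b$, (1.7) and (2.2) give
\[
\cL=-2D\psi\cdot\big(\ell+2a|\ell|^2/b\big)+O\big(|\ell|^2|D\psi|^2+|E\psi|^2\big),
\]
where the remainder is a sum of such monomials with smooth coefficients. The Euler--Lagrange equation is
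\[
\sigma^2D(\sigma^{-2}\cL_{D\psi})+L\cL_\ell+E\cdot\cL_{E\psi}=0.
\]
We divide it by $-4\sigma$ and note that $\sigma D(P/\sigma)+L(D\psi)/\sigma=2DP$. The result is that if $D\psi=\cO(u^{-c})$, then
\[
DP+\sigma D\big(a|P|^2/b\big)+2L\big((a\cdot D\psi)P\big)=\cO(u^{-2}+\sigma u^{-c}). \tag{3.13}
\]
Taking $c=1/2$ we get $DP=\cO(u^{-1/2})$. Integrating in $V$ then gives $D\Psi=\cO(u^{-1/2})$, $D\Theta=\cO(u^{-1/2})$ and $D\psi=\cO(u^{-1})$. So we may take $c=1$ in (3.13), and we obtain
\[
DP=-\sigma a'|P|^2+\cO(u^{-1}),\qquad D\psi=-\sigma^2a'\,\Theta+\cO(u^{-3/2}). \tag{3.14}
\]
The second formula describes the wake. When it is inserted in (3.13), the last term on the left becomes $-\sigma^2(|a|^2)'L(\Theta P)+\cO(u^{-3/2})$. Up to an error $\cO(u^{-3/2})$ this is a $D$ derivative, and so is the second term. Thus
\[
D\Big(P+\sigma a|P|^2/b-\sigma^2|a|^2L(\Theta P)\Big)=\cO(u^{-3/2}). \tag{3.15}
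\]

Let $\chi\in\cW_{N_0}$. By (2.3) and (2.5), $L\chi$ is a combination of derivatives of $P$ in $(u,V,Y)$, with coefficients that are polynomials in $V$, $Y$ and $1/u$. We integrate (3.15) and its derivatives in $u$, starting from $u_1=\max(V^{1/\theta},s_0)$. This gives
\[
|L\chi(u,V,Y)-L\chi(u_1,V,Y)|\lesssim\eps u_1^{-1/4}\le\eps V^{-1/2}.
\]
At $u_1$ we have $|L\chi|\lesssim\eps u_1^\delta V^{-1/2}\lesssim\eps V^{-1/2+\gamma/4}$. Hence $z_L^{(N_0)}\lesssim\eps V^{-1/2+\gamma/4}$, which is the first bound in (3.12). The second holds because $E\chi=\cO(u^{-1})$.

For the third, recall that $L\chi$ is a linear combination of terms $D^k(\Gamma^I\ell/\sigma)$ with $k+|I|\le N_0$. By the first formula in (3.14), the $D$ derivative of such a term equals $-D^k\big(\Gamma^I(a'|\ell|^2)/\sigma\big)+\cO(u^{-1})$. Therefore
\[
|LD\chi|\lesssim\sigma\big(z_L^{(N_0)}\big)^2+\cO(u^{-1})\lesssim\eps u^{-1/2}V^{-1+\gamma/2}.
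\]
We integrate in $V$ and use that $\chi/u=\cO(u^{-1})$. This gives $q\lesssim\eps u^{-1}V^{\gamma/2}$, and (3.12) is proved.

We can now estimate the energy. Fix $u_0\ge1$ and let
\[
\lambda(u)=2\delta/u+\eps^{-1/2}\beta(u)+\mathbf 1_{[u_0,u_0+1]}(u),\qquad\omega(u)=\exp\Big(-\int_1^u\lambda\Big). \tag{3.16}
\]
For small $\eps$ we have $\lambda\le3$, and $e^{-2}\le u^{2\delta}\omega\le1$ by (3.11). For $w=\partial_U^k(\Gamma^I\psi/\sigma)$ we use (3.4) with
\[
X=u^{-4k}\omega(u)\big((1+V^{-\gamma/2})L+V^{-\gamma}D\big).
\]
We sum over $k+|I|\le N$ and integrate over $s_0\le s\le T$. Put
\[
e_L^2=\lambda,\qquad e_D^2=V^{-1-\gamma},\qquad e_E^2=\lambda V^{-\gamma}+V^{-1-\gamma/2}.
\]
All terms in (3.5) and (3.6) are nonnegative. By (3.3), their integrals control
\[
\int_{\Omega_T}\omega\sum_ie_i^2z_i^2+\int_{s=T}\omega\big(z_L^2+z_E^2+V^{-\gamma}z_D^2\big)\,du\,dY, \tag{3.17}
\]
apart from an $O(\eps^2)$ contribution from $s\le s_0$. The constants here do not depend on $K$, $T$ or $u_0$, and the same is true of the $O(\eps^2)$ flux through $s=s_0$.

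By (2.12), and since $1/u\lesssim\lambda\le3$, the remaining terms in (3.4) are bounded by a constant times
\[
\omega\Big(V^{-\gamma}z\cdot Bz+\lambda z_L(Bz)_D+V^{-1-\gamma}z_D(Bz)_L\Big). \tag{3.18}
\]
It is here that we need the gain (2.11), because the coefficient of $L$ in $X$ does not decay in $V$. From (3.9) and (3.12) we get
\begin{align*}
V^{-\gamma}B_{LL}&\lesssim\eps/u+\beta,& V^{-\gamma}B_{LD}=V^{-\gamma}B_{EE}&\lesssim\eps u^{-1/2}V^{-1/2-3\gamma/4},\\
V^{-\gamma}B_{DD}&\lesssim\eps V^{-1-\gamma},& V^{-\gamma}B_{LE}&\lesssim\eps u^{-1/2}V^{-1/2-\gamma/4},\\
V^{-\gamma}B_{DE}&\lesssim\eps u^{-1/2}V^{-1/2-\gamma}.
\end{align*}
Since $e_L\gtrsim u^{-1/2}$ and $e_E\gtrsim u^{-1/2}V^{-\gamma/2}+V^{-1/2-\gamma/4}$, it follows that
\[
V^{-\gamma}B_{ij}\lesssim\eps^{1/2}e_ie_j. \tag{3.19}
\]
This bounds the first term in (3.18) by a constant times $\eps^{1/2}\omega\sum e_i^2z_i^2$. It bounds the third term in the same way, because $e_D\le V^{-\gamma}$ and $e_L\lesssim1$. For the second term we use $B_{DL}\lesssim\eps$, $B_{DD}\lesssim\eps e_D$ and $B_{DE}\lesssim\eps e_E$.

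The remaining terms in the flux through $s=T$ are bounded by a constant times
\[
\omega\Big(z\cdot Bz+z_L(Bz)_D+V^{-\gamma}z_D(Bz)_L\Big)\lesssim\eps\,\omega\big(z_L^2+z_E^2+V^{-\gamma}z_D^2\big),
\]
since $B_{ij}\lesssim\eps$ and $B_{Dj}\lesssim\eps V^{-\gamma}$. For small $\eps$ all these terms are therefore absorbed by (3.17), and we find that
\[
\int_{\Omega_T}u^{-2\delta}\sum_ie_i^2z_i^2\le C_0\eps^2, \tag{3.20}
\]
with $C_0$ independent of $K$, $T$ and $u_0$. As $\lambda\ge1$ on $[u_0,u_0+1]$, the left hand side of (3.7) is at most $2C_0\eps^2$. This improves (3.7) if $K^2\ge8C_0$. So (3.7) holds for as long as the solution exists. By (3.8) and (3.9) the solution can then be continued to all $s$, and it remains timelike.

We note in passing that $P$ and $\Theta$ have limits as $u\to\infty$, by (3.15). When $n=2$, (3.14) gives for fixed $(V,Y)$
\[
D\psi=-F''(u)\,\Theta_\infty(V,Y)/u+O(u^{-5/4}).
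\]
If $F$ is periodic and not constant, then $\int|D\psi|^2u\,du$ diverges on every ray where $\Theta_\infty>0$. Near such a ray the perturbation carries infinite energy through the light cone $V=\text{const}$, unlike a free wave of finite energy.

\section{The proof of decay using the divergence form}

The estimates above are in the frame $L,D,E$, which by (2.3) degenerates for large $Y$. To return to the original derivatives we use one more energy identity. For $\psi$ itself we use the $L^2$ estimate for equations in divergence form from \cite{L1,L2}. Let $\tau=(u+v)/2$. In $\Lambda$ we have $u\sim1+|t-x_1|$ and
\[
1+t\sim\tau\sim V+u(1+|Y|^2)\lesssim uV. \tag{4.1}
\]
We write $\lessapprox$ for an inequality that holds up to a constant and a factor $(u+V)^{C\gamma}$, where the $C$ in the exponent is an absolute constant.

Let $\chi\in\cW_{N-2}$. Integrating in $u$ and using (3.10) gives $\|\chi\|\lessapprox\eps u^{1/2}$. Also $\|\nabla\chi\|\lessapprox\eps uV^{-1/2}$ by (3.8). Hence (3.2) shows that
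\[
|\Gamma^I\psi|\lessapprox\eps\min\{1,\,u^{1/4}V^{-1/4}\},\qquad|I|\le N_0. \tag{4.2}
\]

Now let $\chi=\Gamma^I\psi$ with $|I|<N_0$, and put $\zeta=\partial_\tau\chi/\sigma$, where $\partial_\tau=\partial_u+\partial_v$. Let $\mathcal T$ be the energy momentum tensor of $\chi$ with respect to $m$. Then
\[
\mathcal T(\partial_\tau,L)=|\partial_v\chi|^2+\tfrac14|\partial_y\chi|^2,\qquad \mathcal T(\partial_\tau,D)\ge0,
\]
the latter because $D$ is null and future directed. Given $u_0$ and $R\ge u_0^2$, let $\xi(V)$ be nonincreasing, equal to $1$ for $V\le R$ and to $0$ for $V\ge2R$, with $|\xi'|\le2/R$. We multiply (2.6) by $\xi\,\partial_\tau\chi$ and integrate by parts over $u\le u_0$. The term containing $\xi'\,\mathcal T(\partial_\tau,D)$ has the favorable sign. So
\[
\begin{aligned}
\int_{u=u_0}\xi\sigma^{-2}\big(|\partial_v\chi|^2+|\partial_y\chi|^2\big)\,dV\,dY\lesssim{}&\eps^2+\int_{u\le u_0}\xi\,z\cdot Bz\\
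&+\int_{u=u_0}\xi\,(Bz^{(N_0)})_D|\zeta|\,dV\,dY+\int_{u\le u_0}|\xi'|\,(Bz^{(N_0)})_L|\zeta|.
\end{aligned}
\]
The first integral on the right is $\lesssim\eps^2R^{\gamma+2\delta}$, by (3.19) and (3.20). For the other two we have $\|\zeta\|\lessapprox\eps u^{1/2}$ and, by (3.8),
\[
\|(Bz^{(N_0)})_D\|\lessapprox\eps^2u^{-1/2}V^{-1},\qquad\|(Bz^{(N_0)})_L\|\lessapprox\eps^2u^{-1/2}V^{-1/2}.
\]
Since $u_0R^{-1/2}\le1$, the whole right hand side is $\lesssim\eps^2R^{C\gamma}$.

We take $R=u_0^2+V$ and apply (3.1) and (3.2). The commutators of $S$ and $\nabla$ with $\partial_y$ are multiples of $\partial_y$ and $\partial_v$, so we obtain $|\partial_y\chi|\lessapprox\eps\sigma V^{-1/2}$. Together with (2.3), (2.4) and (3.8) this gives, for $|I|\le k_0+n$,
\[
(1+|Y|)\,|L\Gamma^I\psi|\lessapprox\eps\sigma V^{-1/2},\qquad|\partial\Gamma^I\psi|\lessapprox\eps\sigma, \tag{4.3}
\]
both pointwise and in the norm $\|\cdot\|$. Here $\partial=(\partial_u,\partial_v,\partial_y)$.

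The fields $\partial$ are among the $\Gamma$, and $V\gtrsim\tau/u$. Hence (4.2) and (4.3) give, for $1\le|I|\le k_0$,
\[
|\partial^I\psi|\lessapprox\eps\min\{\sigma,\,u^{1/2}\tau^{-1/4}\}\le\eps\min\{\sigma,\,\tau^{-1/8}\}.
\]
By (1.2), derivatives in $(t,x)$ are bounded combinations of derivatives in $(u,v,y)$. This proves (1.4) if $\gamma$ is small enough.

It remains to prove (1.5). Suppose that $\square\chi=-\dv\cF+h$, where $\chi$, $\cF$ and $h$ vanish for $\tau\le0$, and $h$ is smooth, $O(\eps)$ and supported in a fixed compact set. Then
\[
\|\chi(\tau)\|_{L^2(\mathbf R^n)}\lesssim\int_0^\tau\|\cF(\tau')\|_{L^2(\mathbf R^n)}\,d\tau'+\eps\log(2+\tau). \tag{4.4}
\]
This is the estimate of \cite{L1,L2}. One solves $\square\chi^\mu=-\cF^\mu$ and bounds $\partial_\mu\chi^\mu$ by the energy inequality. The contribution of $h$ is estimated with the Fourier transform.

We apply (4.4) to (2.6) with $|I|\le n$. Each term in the Cartesian components of $\cF_I$ contains either a block times a factor $\partial\Gamma^{I'}\psi$, or a null form. By (2.2), (3.8) and (4.3) we therefore have $\|\cF_I\|\lessapprox\eps^2\sigma^2V^{-1/2}$. So the space time $L^2$ norm of $\cF_I$ over $\tau\le T$ is $\lesssim\eps^2T^{C\gamma}$, and (4.4) gives
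\[
\int_{\tau\le T}|\Gamma^I\psi/\sigma|^2\lesssim\eps^2T^{2+C\gamma},\qquad|I|\le n. \tag{4.5}
\]

Given a point $(u,V,Y)$ in $\Lambda$, consider the set $\Sigma$ of points $(u',c^2V,c(Y+Y'))$ with $u/2\le u'\le u$, $2^{-1/2}\le c\le1$ and $|Y'_i|\le1$. On $\Sigma$ the time is at most a constant times its value $\tau$ at the given point. The one dimensional Sobolev inequality in each of the parameters gives
\[
|\Psi(u,V,Y)|^2\lesssim V^{-1}\sum_{|I|\le n}\int_\Sigma|\Gamma^I\psi/\sigma|\,z_D\lesssim\eps^2\tau^{1+C\gamma}V^{-1/2},
\]
by (4.5) and (3.7). Thus, up to factors $\tau^{C\gamma}$, we have the three estimates
\[
|\psi|^2\lesssim\eps^2\frac{\tau}{uV^{1/2}},\qquad|\psi|^4\lesssim\eps^4\frac uV,\qquad|\psi|^2\lesssim\eps^2\frac V\tau. \tag{4.6}
\]
The second is (4.2). For the third, we integrate the first bound in (4.3) in $V$. Together with (4.2) this gives $|\psi|^2\lessapprox\eps^2\min\{1,\,V/(u(1+|Y|^2))\}$, and we then use (4.1). Multiplying the first two estimates in (4.6) by the power $3/2$ of the third, we get $|\psi|^9\lesssim\eps^9\tau^{-1/2+C\gamma}$. For small $\gamma$ this implies (1.5), and the proof is complete.

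\end{document}
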